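\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Gr{{\rm Gr}}
\def\ra{\longrightarrow}

\begin{document}

\begin{center}
{\Large \bf A short proof of the \\[0.5ex] central simple module theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip\medskip\medskip

\begin{quote}
{\footnotesize
{\sc Abstract.}\
Harima and Watanabe showed that, in characteristic zero, a standard graded Artinian Gorenstein algebra $A$ has the Strong Lefschetz Property exactly when, for some linear form $z$, every central simple module of $(A,z)$ has it. We give a direct proof. It consists of differentiating a relation $(z+tg)^mv(t)=0$ and reading off one coefficient. Associated graded rings, Jordan bases, tensor products and $\mathfrak{sl}_2$ are not needed. The same proof works over infinite fields whose characteristic exceeds the socle degree.
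}
\end{quote}
\medskip\medskip

\section{Introduction}

Let $A=\oplus_{i=0}^cA_i$, with $A_c\neq(0)$, be a standard graded Artinian algebra over a field $K$. Consider a non-zero finite graded $A$-module $V$ with lowest degree $\alpha$ and highest degree $\beta$. A linear form $g\in A_1$ is a {\em strong Lefschetz element} of $V$ if
$$
\times g^{\alpha+\beta-2d}:V_d\ra V_{\alpha+\beta-d}
$$
is bijective whenever $\alpha\leq d\leq(\alpha+\beta)/2$. If there is such a $g$, then $V$ has the {\em Strong Lefschetz Property} (SLP). This applies in particular to $V=A$.

A linear form $z\in A_1$ determines the ideals
$$
I_f=(0:z^f)+(z)\qquad(f\geq0),
$$
which increase from $I_0=(z)$ to $A$. The {\em central simple modules} of $(A,z)$ are the non-zero modules among the quotients
$$
U(f)=I_f/I_{f-1}\qquad(f\geq1).
$$
They were introduced in \cite[Definition 4.2, Remark 4.3]{HW1}, where they are numbered consecutively instead of by $f$. Our purpose is to give a short proof of the main theorem of that paper.

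\begin{theorem}[Harima--Watanabe, {\cite[Theorem 1.2]{HW1}}]\label{main}
For a standard graded Artinian Gorenstein algebra $A$ over a field $K$ of characteristic zero, the two statements below are equivalent.
\begin{itemize}
\item[(i)] $A$ has the SLP.
\item[(ii)] For some $z\in A_1$, every central simple module of $(A,z)$ has the SLP.
\end{itemize}
\end{theorem}

The substance lies in (ii)$\Rightarrow$(i). The closest earlier work is the following.
\begin{itemize}
\item[(1)]
The proof in \cite{HW1} has three stages. First, the tensor product theorem of \cite{W} gives the SLP for $\oplus_f\,U(f)\otimes_KK[x]/(x^f)$. Second, a comparison of block matrices in a Jordan basis carries the SLP to $\Gr_{(z)}(A)$. Third, it is carried to $A$ by means of Fitting ideals and a reduction to the weak Lefschetz property.
\item[(2)]
In \cite{HW2} the theorem is extended to non-standard gradings through the same chain of implications. Related rank estimates are obtained in \cite{HW3} from the centralizer of $\times z$.
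\item[(3)]
Reid, Roberts and Roitman \cite{RRR} proved Stanley's theorem \cite{S} on monomial complete intersections by differentiating a relation $(x_1+\cdots+x_n)^mF\in(x_1^{d_1},\ldots,x_n^{d_n})$ with respect to the variables. Differentiation of a relation $x^my=0$ along a family of pairs $(x,y)$ is used in \cite{BFP}.
\end{itemize}

The route in (1) goes through a model of $A$ built from tensor products. Even if its last two stages are shortened by a semicontinuity argument, one must still construct the model and prove the SLP for it, which amounts to the Clebsch--Gordan formula. We dispense with the model and work in $A[t]$.

The idea of differentiating comes from (3). What we add is a way of applying it to an arbitrary pair $(A,z)$. If $(z+tg)^mv(t)=0$, then the coefficients of $t,\ldots,t^k$ can be removed from $v$ at the cost of raising $m$ to $m+k$ (Lemma~\ref{gap}). When $z^k$ is the highest power of $z$ dividing $v(0)$, a single coefficient of the new relation contradicts the SLP of a central simple module.

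The only fact about Gorenstein algebras that we use is the standard one: $\dim_KA_c=1$, and multiplication $A_j\times A_{c-j}\ra A_c$ is a perfect pairing for every $j$. Sections 2--4 contain the whole proof. Section 5 gives two examples and a remark on positive characteristic.

\section{A lemma on differentiation}

Let $t$ be an indeterminate, and let a prime denote $d/dt$ on $A[t]$.

\begin{lemma}\label{gap}
Assume ${\rm char}\,K=0$. Let $z,g\in A$ and $L=z+tg$. Suppose that $L^mv=0$ with $v\in A[t]$, and put $a=v(0)$. Then for each $k\geq0$ there is $w\in A[t]$ with
$$
L^{m+k}(a+t^{k+1}w)=0.
$$
\end{lemma}

\begin{proof}
The case $k=0$ is the hypothesis. Let $k\geq1$ and $n=m+k$. By induction, $L^{n-1}y=0$ for some $y=a+t^kw$. Then $L^ny=0$, and also
$$
L^ny'=(L^ny)'-ngL^{n-1}y=0.
$$
So $L^n$ annihilates $y-ty'/k=a-t^{k+1}w'/k$, which has the required form.
\end{proof}

\section{The degrees of a central simple module}

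From now on $A$ is Gorenstein. For $x\in A$ and $j\geq0$, the definition of $I_j$ gives
\begin{equation}\label{member}
x\in I_j\iff z^jx\in(z^{j+1}).
\end{equation}

The next lemma is the part of the symmetry in \cite[Proposition 4.6]{HW1} that we need. We prove it directly.

\begin{lemma}\label{center}
If $U(f)\neq(0)$, then its lowest degree $\alpha$ and its highest degree $\beta$ satisfy $\alpha+\beta=c-f+1$.
\end{lemma}

\begin{proof}
Suppose $U(f)_d\neq(0)$, and put $e=c-f+1-d$. Choose $x\in(0:z^f)_d$ outside $I_{f-1}$. By (\ref{member}), the element $z^{f-1}x\in A_{c-e}$ is not in the image of $\times z^f:A_{c-e-f}\ra A_{c-e}$. This map is the transpose of $\times z^f:A_e\ra A_{e+f}$, so its image is the orthogonal complement of $(0:z^f)_e$. Hence $z^{f-1}xy\neq0$ for some $y\in(0:z^f)_e$. Since $z^{f-1}x$ annihilates both $z$ and $(0:z^{f-1})$, we have $y\notin I_{f-1}$. Thus $U(f)_e\neq(0)$. Taking $d=\alpha$ gives $\alpha+\beta\geq c-f+1$, and taking $d=\beta$ gives the opposite inequality.
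\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(ii):
As in \cite{HW1}, take for $z$ a strong Lefschetz element of $A$. Let $U(f)\neq(0)$ have lowest degree $\alpha$ and highest degree $\beta$. Then $z^f$ annihilates a non-zero element of $A_\alpha$, so $f>c-2\alpha$. By Lemma~\ref{center}, $2\alpha\geq c-f+1=\alpha+\beta$. Thus $U(f)$ lies in a single degree, and therefore has the SLP.
\medskip

\noindent
(ii)$\Rightarrow$(i):
The strong Lefschetz elements of each central simple module form a non-empty Zariski open subset of $A_1$. As $K$ is infinite, these finitely many sets have a common element $g$. By Lemma~\ref{center},
\begin{equation}\label{inj}
\times g^{\,c-f+1-2d}\ \mbox{ is injective on }U(f)_d\ \mbox{ whenever }2d\leq c-f+1.
\end{equation}
Put $L=z+tg$. It is enough to show that, for $0\leq i\leq c/2$ and $m=c-2i$, the map
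$$
\times L^m:A_i[t]\ra A_{c-i}[t]
$$
is injective. Indeed, these maps are given by square matrices over $K[t]$. If they are injective, their determinants are non-zero polynomials, and $z+\lambda g$ is a strong Lefschetz element of $A$ for all but finitely many $\lambda\in K$.

Suppose, to the contrary, that $L^mv=0$ with $0\neq v\in A_i[t]$. After dividing by a power of $t$, we may assume $v(0)\neq0$.
\medskip

\noindent
{\em Step 1}: We find a non-zero element of a central simple module.
Write $v(0)=z^ku$ with $u\in A_{i-k}$ and $k\geq0$ as large as possible, and put $n=m+k$. Since $z^ku\notin(z^{k+1})$, we have $u\notin I_k$ by (\ref{member}). Setting $t=0$ in $L^mv=0$ gives $z^nu=0$, so $u\in I_n$. Hence the least $f$ with $u\in I_f$ satisfies
$$
k<f\leq n,
$$
and the class of $u$ in $U(f)_{i-k}$ is not zero.
\medskip

\noindent
{\em Step 2}: We show that this class violates (\ref{inj}).
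By Lemma~\ref{gap}, there is $w\in A[t]$ with
$$
(z+tg)^nz^ku=-t^{k+1}(z+tg)^nw.
$$
Put $r=n-f+k+1$, so that $1\leq r\leq n$, and compare the coefficients of $t^r$. On the left the coefficient is $\binom nr z^{f-1}g^ru$. On the right only the terms $\binom nj z^{n-j}g^jt^j$ with $j\leq r-k-1=n-f$ contribute, and each of them is divisible by $z^f$. Therefore
$$
z^{f-1}g^ru\in(z^f).
$$
By (\ref{member}) this says that $g^ru$ is zero in $U(f)$. But $r=c-f+1-2(i-k)$, so this contradicts (\ref{inj}) with $d=i-k$.
\end{proof}

\section{Two examples and the role of the characteristic}

The first example shows that Stanley's theorem, which the earlier proofs use in the two-variable case, is a consequence of the argument above.

\begin{example}\label{stanley}
Let ${\rm char}\,K=0$, let $B$ be a standard graded Artinian Gorenstein $K$-algebra with the SLP, and let $A=B[z]/(z^s)$ with $s\geq1$. Then $A$ is Gorenstein, $I_f=(z)$ for $f<s$, and $I_s=A$. So $U(s)\cong B$ is the only central simple module, and $A$ has the SLP by Theorem~\ref{main}. Starting from $B=K$, induction gives the SLP for every Artinian monomial complete intersection over $K$.
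\end{example}

\begin{remark}\label{charp}
Apart from requiring $K$ to be infinite, the proof uses the characteristic only to divide by $1,\ldots,k$ in Lemma~\ref{gap} and by $\binom nr$ in Step~2. Since $k\leq i$, we have $k\leq n\leq c$. Hence Theorem~\ref{main} also holds over every infinite field of characteristic $p>c$.
\end{remark}

The second example shows that this bound cannot be weakened to $p\geq c$.

\begin{example}
Let ${\rm char}\,K=p>0$ and $A=K[x,z]/(x^2,z^p)$, so that $c=p$. The only central simple module of $(A,z)$ is $K[x]/(x^2)$, which has the SLP. However, $(\lambda x+\mu z)^p=\lambda^px^p+\mu^pz^p=0$ for all $\lambda,\mu\in K$, so $A$ does not have the SLP.
\end{example}

\end{document}
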